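# A SPIN-CURRENT CORRECTION TO THE GROWTH LAW OF THE CONSERVED XY MODEL

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the growth law $L\sim(t\ln t)^{1/4}$, predicted by the Energy-Scaling approach for the conserved XY model in $d>2$, is incompatible with the equation of motion. Using the spin current of the $O(n)$ symmetry, we prove that a conserved vector system which coarsens faster than $t^{1/4}$ must dissipate logarithmically more than a scaling estimate allows. Equal-time bounds of Porod type then imply $L^4\le Ct\ln t/\ln\ln t$. If the two-time correlations also scale, with any scaling function, then $L=O(t^{1/4})$. The law is $L\sim t^{1/4}$ when the dissipation integral diverges at most logarithmically. No model of defect motion is used.

## I. INTRODUCTION

A system quenched into an ordered phase lowers its energy by coarsening, and the growth of its characteristic length $L(t)$ is the basic observable of phase ordering. Rutenberg and Bray [1,2] obtained $L(t)$ for dissipative $O(n)$ models by assuming that two correlation functions scale, and then balancing the loss of energy against the dissipation. Their growth laws have become standard [3]. For a conserved vector order parameter they found $L\sim t^{1/4}$, except for XY systems ($n=2$) in $d>2$. There the logarithm in the vortex line tension gave $L\sim(t\ln t)^{1/4}$. This law was later rederived [4] and has been used to fit simulations [5,6].

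We prove that this exception is incorrect, and derive its replacement. The energy balance is only one consequence of the dynamics. Rotational symmetry supplies another, in which the transverse force is the divergence of a spin current. After coarse-graining, this current does not contain the logarithm of the line tension.

Our approach differs from that of Ref. [1] in three ways. First, to exclude $(t\ln t)^{1/4}$ we need only upper bounds on equal-time quantities. Second, when we do assume two-time scaling, the scaling function is arbitrary, so that defect velocities need not be estimated and $d=2$ needs no separate treatment. Third, each growth law follows from its stated assumptions by exact inequalities.

Section II defines the model. In Section III we prove a lower bound on the dissipation and deduce the growth laws. Section IV treats other conservation laws and the force on vortex lines. We compare with earlier work in Section V, discuss the scope of the results in Section VI, and summarize in Section VII.

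## II. THE MODEL

The order parameter $\phi(\mathbf x,t)$ has $n\ge2$ components. With the core size as the unit of length, the energy is

$$H=\int d^dx\,\mathcal H,\qquad \mathcal H=\tfrac12|\nabla\phi|^2+\tfrac14(|\phi|^2-1)^2, \tag{1}$$

and the zero-temperature dynamics is

$$\partial_t\phi=-(-\nabla^2)^{\mu/2}m,\qquad m=-\nabla^2\phi+(|\phi|^2-1)\phi . \tag{2}$$

We take $\mu=2$ (model B) except in Section IV A.

Angle brackets denote the average over a statistically homogeneous ensemble of smooth solutions with finite moments. Let $S(\mathbf k,t)$ and $T(\mathbf k,t)$ be the power spectra of $\phi$ and $\partial_t\phi$, and write $\int_{\mathbf k}=\int d^dk/(2\pi)^d$. The energy density $\epsilon=\langle\mathcal H\rangle$ obeys

$$-\dot\epsilon=\int_{\mathbf k}k^{-\mu}\,T(\mathbf k,t). \tag{3}$$

Because the potential term in $m$ is parallel to $\phi$, we also have

$$\phi\wedge m=-\nabla\cdot j,\qquad j=\phi\wedge\nabla\phi . \tag{4}$$

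Here $\wedge$ is the antisymmetric product in order-parameter space, and $j$ is the spin current.

A dimensional argument indicates why (4) matters. Moving the pattern by $L$ in a time $t$ requires $m\sim L^2/t$, while the coarse-grained right side of (4) is of order $L^{-2}$. If $L^4\gg t$, then $m$ must be almost parallel to $\phi$. But $\partial_t\phi$ is perpendicular to $\phi$ outside the cores, so the dissipation $-\langle m\cdot\partial_t\phi\rangle$ should vanish. This argument multiplies singular fields, and the next section replaces it by a proof.

## III. GROWTH LAWS

### A. Scaling assumptions

Let $L(t)$ be continuous and increase to infinity. Our **equal-time assumption** is that, for some constant $c_0\ge1$, all late times and all $q\ge1$,

$$\int_{k>q/L}S\le c_0q^{-2},\qquad \int_{k<1/qL}S\le c_0\,(q^{-3}+L^{-1}),\qquad \epsilon\le c_0L^{-2}\ln L . \tag{5}$$

The first inequality is Porod's law, $S\sim L^{-n}k^{-(d+n)}$, used only as an upper bound. The third follows from the energy densities of Ref. [1] for $n\ge2$. For $d\ge3$ the second holds whenever $S\le CL^d$, that is, whenever the scaled structure factor is bounded. For $d=2$ it holds if the scaling function vanishes at least linearly at the origin. The term $L^{-1}$ leaves room for the conserved fluctuations of the initial state.

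For part of the results we add the **two-time assumption** of Ref. [1]. This is the form $T=\dot L^2k^{2-d}h(kL)$, cut off at the core scale. We need it only in integrated form and up to constant factors:

$$\int_{k<y/L}k^{-2}T\asymp\dot L^2\,\Phi(\min(y,L)),\qquad y\ge1 . \tag{6}$$

Here $\Phi$ is any time-independent, nondecreasing function. As in Ref. [1], this assumption includes power-law growth with possible logarithmic factors. We use only that $\dot L\asymp L/t$ and that $L^4/t$ has a limit in $[0,\infty]$. In Ref. [1], $\Phi$ is bounded for the XY model in $d>2$, and $\Phi\sim\ln y$ in $d=2$.

Subsections B–E use only (5).

### B. Rescaled dynamics

Fix $q_0$ with $c_0q_0^{-2}\le1/16$, and put $\Gamma=q_0^2$. Consider a window $[t_1,t_2]$ in which the length grows from $L$ to $\Gamma L$. Let $\Delta t=t_2-t_1$ and $\Delta\epsilon=\epsilon(t_1)-\epsilon(t_2)$, and define

$$A=\frac{L^4}{\Delta t},\qquad B(K)=\frac{\Delta t}{L^2}\int_{t_1}^{t_2}dt\int_{\mathbf k}\frac{k^{-2}\,T}{1+(kL/K)^2}. \tag{7}$$

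Thus $A$ measures the speed of growth relative to $t^{1/4}$, and $B(K)$ is the scaled dissipation in modes with $kL\lesssim K$. By (3),

$$B(K)\le B(\infty)=L^2\Delta\epsilon/A . \tag{8}$$

We will prove that there are constants $c>0$ and $K_0$ such that

$$\boxed{\,B(K)\ge c\ln K\quad\text{whenever}\quad K_0\le K\le\min(A,L).\,} \tag{9}$$

These constants, and those implied by $C$ and $\lesssim$ in the proof, depend only on $c_0,q_0,d,n$.

Measure lengths in units of $L$, and put $\tau=(t-t_1)/\Delta t$ and $M_0=\Delta t\,m/L^2$. Equations (2) and (4) become

$$\partial_\tau\phi=\nabla^2M_0,\qquad \phi\wedge M_0=-A^{-1}\nabla\cdot j . \tag{10}$$

We use the notation

$$\|X\|_p^p=\int_0^1d\tau\,\langle|X|^p\rangle,\qquad \delta_zX=X(\mathbf x+z)-X(\mathbf x),\qquad G_r=e^{r^2\nabla^2}.$$

The operator $G_r$ is a Gaussian average over distances of order $r$. Let $u=\phi/|\phi|$, with any fixed unit vector taken where $\phi=0$. Assumption (5) has three consequences.

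First, since $|\phi-u|^2\le(|\phi|^2-1)^2$, at each time in the window

$$\int_{\mathbf k}(1+k^{3/2})S\lesssim1,\qquad \langle|\phi-u|^2\rangle\lesssim L^{-1}. \tag{11}$$

In particular, $\langle|\delta_z\phi|^2\rangle\lesssim|z|^{3/2}$ and $\langle|G_r\phi-\phi|^2\rangle\lesssim r^{3/2}$.

Second, the pattern changes by a finite amount. For large $L$, the band $1/(q_0\Gamma)\le k\le1/q_0$ carries spectral weight at most $1/4$ at $\tau=0$, and at least $3/4$ at $\tau=1$. By the triangle inequality,

$$\int_{\rm band}\big\langle|\phi_{\mathbf k}(1)-\phi_{\mathbf k}(0)|^2\big\rangle\ge\tfrac19 . \tag{12}$$

Third, the coarse-grained current contains no factor $\ln L$:

$$\|G_r\nabla\cdot j\|_1\lesssim r^{-2},\qquad r\le1 . \tag{13}$$

To see this, write $\phi=\sum_{l\ge0}\phi_l$, where $\phi_0$ contains the modes $k\le1$ and $\phi_l$ the modes $2^{l-1}<k\le2^l$. By (11), $\|\phi_l\|_2\lesssim2^{-3l/4}$ and $\|\nabla\phi_l\|_2\lesssim2^{l/4}$. The terms $\phi_l\wedge\nabla\phi_{l'}$ with $l\ge l'$ are therefore summable in $\|\cdot\|_1$. For $l<l'$ we use

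$$\phi_l\wedge\nabla\phi_{l'}=\nabla(\phi_l\wedge\phi_{l'})-\nabla\phi_l\wedge\phi_{l'},$$

in which both products are summable. Hence $j=j'+\nabla j''$ with $\|j'\|_1+\|j''\|_1\lesssim1$. Each derivative acting on $G_r$ costs a factor $C/r$, which gives (13).

### C. Alignment of the chemical potential

Fix a large $K\le\min(A,L)$ and put

$$B=B(K),\qquad b=1+B,\qquad R=K^{1/100}.$$

We may suppose that $B\le\ln K$, since otherwise (9) holds. The numerical exponents below are chosen for convenience.

Let $\psi$ and $M$ be obtained from $\phi$ and $M_0$ by applying the filter $(1-K^{-2}\nabla^2)^{-1/2}$. Then

$$\partial_\tau\psi=\nabla^2M,\qquad \|\nabla M\|_2^2=B,\qquad \|M_0-M\|_2^2\le B/K^2,\qquad \langle|\psi-u|^2\rangle\lesssim K^{-1}. \tag{14}$$

The third relation uses $(1-a)^2\le1-a^2$ for $0\le a\le1$. The fourth follows from (11) and holds at every time.

The dissipation does not control the size of $M$ itself, so we introduce the truncation

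$$W=M\min(1,R/|M|).$$

This is a contraction, so $|W|\le R$ and $|\nabla W|\le|\nabla M|$. Let $W_\perp$ be the part of $W$ perpendicular to $u$.

The difference $G_r(\phi\wedge M)-(G_r\phi)\wedge M$ is a Gaussian average of $\phi(\mathbf x+z)\wedge\delta_zM$. Its 1-norm is therefore at most $Cr\sqrt B$. Together with (10), (13) and (14), this gives

$$\|(G_r\phi)\wedge M\|_1\lesssim A^{-1}r^{-2}+(K^{-1}+r)\sqrt B . \tag{15}$$

Now $|W_\perp|\le|(G_r\phi)\wedge M|+R\,|u-G_r\phi|$. Choosing $r=K^{-1/3}$ and using (11), we find

$$\|W_\perp\|_1\lesssim RK^{-1/4}=R^{-24}. \tag{16}$$

### D. The absence of domain walls

By (16), $W$ is nearly parallel or antiparallel to $u$. We remove the sign by defining

$$N=|W|\,u .$$

At a domain wall $N$ could jump even though $W$ is smooth. We now show that (11) prevents this.

At each point $|W-\sigma N|\le2|W_\perp|$ for a suitable sign $\sigma$. Compare two points, with values $u,N$ and $u',N'$. If $u\cdot u'\ge0$, then $|N-N'|\le|N+N'|$, so dropping the two signs can only decrease the difference. If $u\cdot u'<0$, then $|N-N'|\le2R\le R|u-u'|^2$. In both cases

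$$|\delta_zN|\le|\delta_zW|+e_z,\qquad e_z=2|W_\perp(\mathbf x)|+2|W_\perp(\mathbf x+z)|+R|\delta_zu|^2 . \tag{17}$$

By (11) and (16), $\|e_z\|_1\lesssim R^{-24}+R|z|^{3/2}$.

Let $\tilde N=G_\rho N$ with $\rho=R^{-3}$. Averaging (17) over $z$ with the Gaussian weight gives

$$\|\tilde N-N\|_1\lesssim\rho\sqrt B+R^{-24}+R\rho^{3/2}\lesssim R^{-2}. \tag{18}$$

Since $|N|\le R$, the first and second derivatives of $\tilde N$ are bounded by $CR^4$ and $CR^7$. Take $z$ along the $i$th axis, with $|z|=R^{-16}$. Taylor's formula and (17) give $|\partial_i\tilde N|\le F+e$, where

$$F=G_\rho|\delta_zW|/|z|,\qquad e=G_\rho e_z/|z|+CR^{-9}.$$

Here $\|F\|_2\le\sqrt B$ and $\|e\|_1\lesssim R^{-7}$. Because $|\partial_i\tilde N|\le CR^4$, we may replace $e$ by $\min(e,CR^4)$, whose squared 2-norm is at most $CR^{-3}$. Hence

$$\|\nabla\tilde N\|_2^2\lesssim b . \tag{19}$$

This also shows that large values of $M$ are rare. For $\ell\ge1$, the definition of $N$ gives

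$$|W|\,|u-G_\ell u|\le|N-G_\ell N|+\overline{|\delta_zW|},$$

where the bar denotes the average over $z$ with the weight of $G_\ell$. By (18), $\|N-\tilde N\|_2^2\le2R\|N-\tilde N\|_1\lesssim1$. With (19), the right side therefore has 2-norm at most $C\ell\sqrt b$.

On the left, $|u-G_\ell u|\ge1/2$ unless $|G_\ell u|>1/2$. The second inequality of (5), with (11), gives $\|G_\ell u\|_2^2\lesssim\ell^{-3}+K^{-1}$. Let $P(v)$ be the probability that $|M|\ge v$, averaged over the window. For $1\le v\le R$, Chebyshev's inequality with $\ell=v^{2/5}$ yields

$$P(v)\lesssim\ell^{-3}+K^{-1}+b\,\ell^2v^{-2}\lesssim b\,v^{-6/5}.$$

The field $E=\nabla(M-W)$ vanishes where $|M|<R$, and satisfies $|E|\le2|\nabla M|$. Consequently

$$\|W\|_2\lesssim\sqrt b\,R^{2/5},\qquad \|E\|_1\lesssim b\,R^{-3/5},\qquad \|E\|_2\lesssim\sqrt b . \tag{20}$$

### E. Energy-density dissipation

Outside $0\le\tau\le1$, set $M=W=N=\tilde N=0$ and hold $u$ and $\psi$ at their end values. Then $\partial_\tau\psi=\nabla^2M$ at all times. Write

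$$(X,Y)=\int d\tau\,\langle X\cdot Y\rangle,\qquad u_\pm=u(\tau\pm s),\qquad \psi_\pm=\psi(\tau\pm s),$$

with $0<s\le1$.

The two numbers $u\cdot(u-u_\pm)$ are nonnegative, so their difference is bounded by their sum. This gives the pointwise inequality

$$-W\cdot(u_+-u_-)\le N\cdot(2u-u_+-u_-)+2|W_\perp| . \tag{21}$$

It bounds a first difference in time by a second difference, and is the source of the logarithm in (9).

We average (21). We then replace $N$ by $\tilde N$ using (18), and afterwards $u$ by $\psi$ using (14). The total error, including that from (16), is $O(R^{-2})$. The equation of motion gives

$$\psi_+-\psi_-=\nabla^2I_sM,\qquad 2\psi-\psi_+-\psi_-=\nabla^2J_sM,$$

where

$$I_sM=\int_{-s}^{s}ds'\,M(\tau+s'),\qquad J_sM=\int_0^sds'\,[M(\tau-s')-M(\tau+s')].$$

Integrating by parts in space,

$$(\nabla W,I_s\nabla M)\le-(\nabla\tilde N,J_s\nabla M)+CR^{-2}. \tag{22}$$

Next we undo the truncation on the left. Put $\ell=R^{1/2}$ and $Y=I_s\nabla M$. Then

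$$(\nabla W,Y)=(\nabla M,(1-G_\ell)Y)+(\nabla W,G_\ell Y)-(E,(1-G_\ell)Y).$$

After an integration by parts, the second term is at most $C\|W\|_2\,\ell^{-1}\sqrt B\lesssim bR^{-1/10}$ in magnitude. For the third term we use

$$(1-G_\ell)Y=-\int_0^{\ell^2}da\,\nabla e^{a\nabla^2}(\psi_+-\psi_-).$$

The kernel of this operator has absolute integral at most $C\ell$. Write $\psi=u+(\psi-u)$. The first part gives a function bounded by $C\ell$, and the second a remainder of 2-norm at most $C\ell R^{-50}$. By (20), the third term is also $O(bR^{-1/10})$. Thus

$$(\nabla M,(1-G_\ell)I_s\nabla M)\le-(\nabla\tilde N,J_s\nabla M)+CbR^{-1/10}. \tag{23}$$

We multiply (23) by $s^{-2}$ and integrate over $s_0\le s\le1$, where $s_0=R^{-1/10}$. The error term contributes at most $Cb$. At frequency $\omega$, the multiplier of $J_s$ has modulus $2(1-\cos\omega s)/|\omega|$, and

$$\int_0^\infty\frac{ds}{s^2}\,\frac{2(1-\cos\omega s)}{|\omega|}=\pi .$$

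By Parseval's identity and (19), the whole right side is then at most $Cb$.

The multiplier of $I_s$ is $2\sin(\omega s)/\omega$. Let $\hat M(\omega)$ be the Fourier transform of $M$ in time, and define

$$\|X\|_*^2=\int_{\mathbf k}k^2(1-e^{-\ell^2k^2})\langle|X_{\mathbf k}|^2\rangle .$$

We have shown that

$$\int\frac{d\omega}{2\pi}\,\kappa(\omega)\,\|\hat M(\omega)\|_*^2\le Cb,\qquad \kappa(\omega)=\int_{s_0}^1ds\,\frac{2\sin\omega s}{\omega s^2}. \tag{24}$$

The integral of $2\sin x/x^2$ over any positive interval is at least $-2/\pi$. Hence $\kappa\ge-1$ for all $\omega$. For $|\omega|\le\Omega\equiv R^{1/20}$, the integrand of $\kappa$ is at least $1/s$ on $s_0\le s\le1/\Omega$, so there $\kappa+1\ge\frac1{20}\ln R$. Since $\int(d\omega/2\pi)\|\hat M\|_*^2\le B$, Eq. (24) gives

$$B_<\ln R\le Cb,\qquad B_<\equiv\int_{|\omega|\le\Omega}\frac{d\omega}{2\pi}\,\|\hat M(\omega)\|_*^2 . \tag{25}$$

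It remains to bound $B_<$ from below. We have $\nabla^2\hat M(0)=\psi(1)-\psi(0)$. On the band of (12), for large $K$, both $1-e^{-\ell^2k^2}$ and $(1+k^2/K^2)^{-1}$ exceed $1/2$, while $k^{-2}\ge1$. Hence $\|\hat M(0)\|_*\ge1/6$.

On the other hand, $\hat M(0)$ is the time integral of $M$ against the indicator function of $[0,1]$. This function has unit norm, and its transform is bounded by $2/|\omega|$. The Cauchy–Schwarz inequality gives

$$\|\hat M(0)\|_*\le B_<^{1/2}+(2B/\Omega)^{1/2}. \tag{26}$$

As $B\le\ln K$, the last term tends to zero for large $K$, and so $B_<\ge1/50$. Then (25) gives $1+B\gtrsim\ln K$, which proves (9) for large enough $K_0$.

### F. The growth of $L(t)$

We first use only the equal-time assumption. If $A\ge K_0$, take $K=\min(A,L)$ in (9). With (8) and (5),

$$A\ln\min(A,L)\le CL^2\epsilon(t_1)\le C\ln L . \tag{27}$$

For large $L$ this excludes $A\ge L$, and then gives $A\le C\ln L/\ln\ln L$. Every late time $t$ is the end of a window, and $t\ge\Delta t=L^4/A$. We obtain the first result.

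> **Result 1.** Under (5), at all late times,
> $$L(t)\le C\left(\frac{t\ln t}{\ln\ln t}\right)^{1/4}. \tag{28}$$
> If also $\epsilon=O(L^{-2})$, as for $n>2$, then (27) gives $L(t)\le Ct^{1/4}$.

In particular, no solution of the conserved XY model satisfies (5) with $L\sim(t\ln t)^{1/4}$, however its two-time correlations behave.

Now add the two-time assumption. In each window $\Delta t\asymp t$ and $\dot L\asymp L/\Delta t$. Splitting (7) into octaves and using (6), we have

$$c\,\Phi(L)\le B(\infty)\le C\,\Phi(\Gamma L),\qquad B(K)\le C\sum_{i\ge0}4^{-i}\,\Phi(2^i\Gamma K). \tag{29}$$

Suppose that $L^4/t\to\infty$, so that $A\to\infty$. By (8), (5) and (29), $\Phi(L)\le C\ln L/A$, and hence $\Phi(y)=o(\ln y)$. The last inequality of (29) then gives $B(K)=o(\ln K)$, uniformly over all late windows. Fix $K$ large, and choose a window so late that $\min(A,L)\ge K$. This contradicts (9). Therefore $L^4/t$ is bounded.

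For the converse bound we use the XY energy density, $\epsilon\asymp L^{-2}\ln L$. Take $q_0$ large enough that $\epsilon$ falls by at least half in each late window. Then (8) and (29) give

$$\ln L\le CA\,\Phi(\Gamma L).$$

Since $A$ is bounded, this forces $\Phi(y)\gtrsim\ln y$. If instead we know that $\Phi(y)=O(\ln y)$, it forces $A\gtrsim1$.

> **Result 2.** Under (5) and the two-time assumption, with any scaling function and in any dimension,
> $$L(t)=O(t^{1/4}). \tag{30}$$
> If $\epsilon\asymp L^{-2}\ln L$, the dissipation integral must diverge: $\Phi(y)\ge c\ln y$ at large $y$. If the divergence is no stronger than logarithmic, then
> $$L(t)\asymp t^{1/4}. \tag{31}$$

The condition $\Phi=O(\ln y)$ includes both forms of $T$ found for conserved XY systems in Ref. [1]. Result 2 shows that only the logarithmically divergent one is consistent.

## IV. SPECIAL CASES

### A. Other conservation laws

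For general $\mu>0$, Ref. [1] predicts $L\sim(t\ln t)^{1/(2+\mu)}$ for XY systems in $d>2$. A shorter argument shows that the scaling picture behind this law is also inconsistent, at the price of one extra assumption.

Put $A=L^{2+\mu}/\Delta t$ and $M_0=\Delta t\,m/L^\mu$. Then $\partial_\tau\phi=-(-\nabla^2)^{\mu/2}M_0$. The second equation of (10) and Eqs. (11)–(13) are unchanged. Assume that in all late windows

$$\|(-\nabla^2)^{\mu/4}M_0\|_2\le C,\qquad \langle|\phi(\tau+s)-\phi(\tau)|^2\rangle\le Cs^2\ln(2/s),\qquad \|M_0\|_p\le C, \tag{32}$$

for some $p>2$.

The first two bounds follow from the forms used in Ref. [1], where the scaled $T$ falls as $k^{-d}$. For the second, split the spectrum at $k=1/s$, and use $T$ below this value and (5) above it. The third bound is the extra assumption. It says that one moment of $m$ beyond the second has its scaling size.

Suppose that $A\to\infty$ along a sequence of windows. The argument for (15) now gives

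$$\|u\wedge M_0\|_1\lesssim A^{-1}r^{-2}+r^{\min(3/4,\,\mu/2)}+L^{-1/2}.$$

Since $r$ is arbitrary, $\|u\wedge M_0\|_1\to0$.

Extend the fields in time as in Section III E. Because $u\cdot(u-u_\pm)=|u-u_\pm|^2/2$,

$$|M_0\cdot(u_+-u_-)|\le\tfrac12|M_0|\left(|u_+-u|^2+|u_--u|^2\right)+2|u\wedge M_0| .$$

Let $X=(-\nabla^2)^{\mu/4}M_0$, so that $(X,I_sX)=-(M_0,\phi_+-\phi_-)$. Hölder's inequality, with (11) and (32), gives

$$(X,I_sX)\lesssim[s^2\ln(2/s)]^{1-1/p}+o(1),$$

where $o(1)$ vanishes along the sequence.

Integrate over $0\le s\le s_1$. The multiplier on the left becomes $2(1-\cos\omega s_1)/\omega^2$. It is nonnegative, and exceeds $s_1^2/2$ for $|\omega|\le1/s_1$. For small $s_1$, the argument of (26), with (12) and (32), shows that these frequencies carry a squared norm of $X$ of at least $1/50$. Passing to the limit along the sequence,

$$s_1^2\lesssim s_1\,[s_1^2\ln(2/s_1)]^{1-1/p}.$$

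This fails for small $s_1$, because $p>2$. So $A$ is bounded, and hence so is $L^2\Delta\epsilon=A\|X\|_2^2$.

> **Result 3.** For any $\mu>0$, assumptions (5) and (32) imply $L=O(t^{1/(2+\mu)})$, and they are incompatible with $\epsilon\asymp L^{-2}\ln L$.

### B. Vortex lines

We return to $\mu=2$ and the original units. The stress tensor $\Sigma_{ij}=\partial_i\phi\cdot\partial_j\phi-\delta_{ij}\mathcal H$ satisfies

$$\partial_i\Sigma_{ij}=-\partial_j(m\cdot\phi)+\phi\cdot\partial_jm .$$

Suppose that $m$ has no infrared divergence, in the sense that $\langle|m|^2\rangle\le CL^2\langle|\nabla m|^2\rangle$. The coarse-grained force density $f=G_L\nabla\cdot\Sigma$ then obeys $\langle|f|\rangle\le C|\dot\epsilon|^{1/2}$. Averaging over a window and using (5),

$$\frac1{\Delta t}\int_{t_1}^{t_2}dt\,\langle|f|\rangle\le C\,\frac{\ln L}{L^3}\left(\frac A{\ln L}\right)^{1/2}. \tag{33}$$

The last factor tends to zero by (27). Under two-time scaling it is $O((\ln L)^{-1/2})$.

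The following interpretation is heuristic. Thin lines with tension $\ln L$, density $L^{-2}$ and radius of curvature $R_v$ give $f\sim\ln L/(L^2R_v)$. Equation (33) then requires $R_v\gg L$, and under two-time scaling $R_v\gtrsim L\sqrt{\ln L}$. The curvature of the lines would thus define a second length.

## V. COMPARISON WITH PREVIOUS RESULTS

**Scaling arguments.** Equation (31) agrees with Ref. [1] in $d=2$, where it was derived from the kinetics of annihilating vortex pairs. The disagreement in $d>2$ comes from the replacement of the mean-square defect velocity by $\dot L^2$. That step makes $\Phi$ bounded, which Result 2 excludes. The renormalization-group exponent $z=4$ [7] does not fix logarithms, and is consistent with our results.

Bray [4] studied the linear relaxation of a straight vortex line. He found the rate $k^4$ for an isolated line, and recovered $(t\ln t)^{1/4}$ by cutting off the vortex field at $L$. Our bound concerns the nonlinear evolution over a time in which the whole pattern changes. Rutenberg and Bray later remarked that conserved XY models in $d>2$ might be candidates for scaling violations [8]. We know of no earlier demonstration that the law fails.

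**Rigorous bounds.** The closest rigorous work is that of Kohn and Otto [9], who bounded the time-averaged coarsening rate of scalar conserved models with no scaling assumption. Their argument compares the dissipation with the distance that the field must travel. Here it amounts to combining (12) with the Cauchy–Schwarz inequality, and gives $B(\infty)\ge c$. The law $(t\ln t)^{1/4}$ saturates that bound. Equation (9) improves it by an unbounded factor for vector systems obeying (5).

The use of the wedge product to eliminate the potential, as in (4), comes from the theory of maps into spheres [10]. Estimating a dissipation through increments of the field is in the spirit of Ref. [11].

**Simulations.** Simulations in three dimensions have found an effective exponent above $1/4$, and are consistent with $(t\ln t)^{1/4}$ [5,6]. Our statements are asymptotic and our constants are large, so such a fit may hold over accessible times. It cannot hold indefinitely while (5) remains true.

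## VI. DISCUSSION

We have not proved that a quench obeys Porod's law or dynamical scaling. The exclusion of $(t\ln t)^{1/4}$ does not require this, since that law was itself derived from those assumptions. The positive law (31) is conditional, and two-time scaling may fail in $d=3$. In that case (28) still applies. Whether (5) alone implies $L=O(t^{1/4})$ remains open.

The argument uses both continuous symmetry and conservation. For scalar systems, domain walls violate the first bound of (5), and the field $N$ jumps across them. For non-conserved systems the dissipation does not control $\nabla m$. The growth laws of Ref. [1] for those systems are unaffected.

Result 2 suggests a numerical test that avoids fitting a logarithm to $L(t)$. For a three-dimensional XY system, Ref. [1] predicts that the dissipation per octave of $k$ falls as $(kL)^{-2}$. We find that, if the system scales, the sum over octaves cannot converge. The borderline case is a flat tail in $k^{d-2}T(\mathbf k,t)$.

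## VII. SUMMARY

Combining the spin-current identity with the energy balance gives the dissipation inequality (9) for conserved vector systems. With equal-time Porod bounds alone, it rules out $L\sim(t\ln t)^{1/4}$ for the XY model. With two-time scaling it gives $L=O(t^{1/4})$ for every scaling function, and $L\asymp t^{1/4}$ when the dissipation integral diverges at most logarithmically.
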